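\documentclass[fleqn]{autart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{frontmatter}

\title{Conservatism of Diagonal Scaling for Feedforward and Time-Varying Uncertainty via Scale Separation and a Martingale Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard certificate of robust stability under structured uncertainty is the small-gain test with diagonal scaling. It is exact for time-varying perturbations with memory and can be arbitrarily conservative for constant complex gains. In this paper, we determine its conservatism in the intermediate case of memoryless time-varying complex gains. For discrete-time plants with memory length $N$, the worst ratio of the true stability radius to the certified one is $(\log N)^{1/2+o(1)}$, with an upper bound independent of the plant order and the number of gains. The same law holds for quadratic stability, and for the structured singular value of feedforward interconnections of $N$ uncertain gains. To prove the upper bound, we separate the couplings by scale and use a martingale inequality to show that $k$ scales contribute a factor of $\sqrt k$ rather than $k$. The lower bound is attained by a series-parallel network whose response is trapped in a Siegel disc.
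\end{abstract}

\end{frontmatter}

\section{Introduction}
Robustness to several independent uncertainties is measured by the structured singular value $\mu$ \cite{Doyle82,PD93}. In practice, $\mu$ is replaced by the upper bound $\bar\mu$ obtained by diagonal scaling. The two coincide for up to three full complex blocks \cite{Doyle82}, and for up to five if the matrix is real \cite{Troeng}. Megretski asked how large the gap between such tests and the exact margins can be \cite{Meg93,Meg99}. Treil proved that $\bar\mu/\mu$ is unbounded \cite{Treil}, and Rump solved the matrix problem of \cite{Meg99}, which concerns real gains \cite{Rump}.

Time variation makes the uncertainty stronger and the test more accurate. If the perturbations are arbitrary time-varying operators, the test with constant scalings is exact \cite{MT93,Shamma}. Uncertain parameters and sector nonlinearities, however, have no memory. For one memoryless complex block, the test remains exact \cite{HP}. For several blocks, it is within a constant factor of quadratic stability \cite{BNR}, but quadratic and robust stability are different properties \cite{Rotea}. This leaves the following question, which, to our knowledge, has not been answered: is the scaled small-gain test within a universal factor of the exact margin for memoryless time-varying complex gains, and, if not, how fast does the gap grow? Treil's theorem does not decide this, since it concerns constant gains. A system with time-varying gains, unrolled in time, is a \textit{feedforward} interconnection in which every gain is used once.

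We show that the gap is unbounded and find its growth exponent. For feedforward interconnections of $n$ gains, $\bar\mu/\mu\le C_\varepsilon(\log 2n)^{1/2+\varepsilon}$ for every $\varepsilon>0$ (Theorem~\ref{th:ff}). For time-varying gains, the same bound holds with $n$ replaced by the memory length of the plant (Theorem~\ref{th:tv}). In both cases, there are examples with a gap of at least $c\sqrt{\log n}$, even if diagonal scaling is replaced by an arbitrary quadratic Lyapunov function (Theorems~\ref{th:lowff} and~\ref{th:lowtv}).

The main difficulty is to estimate products in which the gains are chosen anew at every position, given only a bound for products in which they are the same at all positions. This is a non-symmetric polarization problem \cite{DS}. For general $m$-homogeneous polynomials, the estimates of \cite{DS,Marceca} use triangular truncation \cite{KP}, and the loss is shown in \cite{Marceca} to be at most $(cm\log n)^{m-1}$. We need to remove the factor $m^{m-1}$ and to halve the power of the logarithm. Both are possible because all homogeneous parts of the response of a network are generated by one matrix. The passage from such estimates to a diagonal scaling uses Grothendieck's inequality, as in the change-of-density theorem of Johnson and Jones \cite{JJ}.

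\textit{Notation:} $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the induced norm, $^\top$ is transposition without conjugation, and $\log n$ is taken to base $2$. By $\cD$ we denote the complex diagonal matrices of norm at most one, of the size required by the context, and $P$ is always a positive diagonal matrix. Then
\begin{equation*}
\mu(M)=\max_{D\in\cD}\rho(MD),\qquad\bar\mu(M)=\inf_P\|PMP^{-1}\|,
\end{equation*}
where $\rho$ is the spectral radius. Grothendieck's inequality \cite{Pisier} states that $|\sum c_{ij}\langle x_i,y_j\rangle|\le2\sup_{|s_i|,|t_j|\le1}|\sum c_{ij}s_it_j|$ for absolutely summable $(c_{ij})$ and vectors $x_i$, $y_j$ in the unit ball of a Hilbert space. Consequently, if $\sigma_j$ and $\sigma_j'$ are the norms of the rows of the matrices $X$ and $KX$, then
\begin{equation}\label{Groth}
\textstyle\sum_i|\psi_i|\sigma_i'\le2\sup_{D\in\cD}\sum_j|(K^\top D\psi)_j|\sigma_j\quad\text{for every }\psi.
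\end{equation}

\subsection{The martingale inequality}
The exponent $1/2$ comes from the following estimate of paraproduct type.

\begin{lem}[Martingale inequality]\label{lem:mart}
Let $w$ be a finite measure and $\cG_0\supset\dots\supset\cG_k$ be $\sigma$-algebras. Suppose that linear maps $R_0,\dots,R_{k-1}\colon L^\infty(w)\to L^2(w)$ satisfy, for all bounded $f$ and $g$,
\begin{itemize}
\item[(i)] $\int gR_if\,dw=-\int fR_ig\,dw$;
\item[(ii)] $R_if$ is $\cG_i$-measurable;
\item[(iii)] $R_i(gf)=gR_if$ if $g$ is $\cG_{i+1}$-measurable;
\item[(iv)] $\|R_if\|_{L^2}\le\delta\|f\|_{L^2}$.
\end{itemize}
Then $\|\sum_iR_if\|_{L^2}\le2\delta\sqrt k\,\|f\|_{L^2}$.
\end{lem}
{\bf Proof.} Let $f_i$ and $g_i$ be the conditional expectations of $f$ and $g$ given $\cG_i$. By (i) and (ii), $\int gR_if=\int g_iR_if_i$. By (iii), the integral $\int g_{i+1}R_if_{i+1}=\int g_{i+1}f_{i+1}R_i1$ is symmetric in $f$ and $g$, so it vanishes by (i). Hence
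\begin{equation*}
\textstyle\int gR_if=\int(g_i-g_{i+1})R_if_i+\int g_{i+1}R_i(f_i-f_{i+1}).
\end{equation*}
Martingale differences are orthogonal, so $\sum_i\|f_i-f_{i+1}\|_{L^2}\le\sqrt k\|f\|_{L^2}$, and likewise for $g$. Summing over $i$ and using (iv) proves the claim. \hfill$\qed$

\section{Feedforward interconnections and diagonal scaling}\label{sec:ff}
Let $K\in\C^{n\times n}$ be strictly lower triangular and $u,v\in\C^n$. Consider the interconnection
\begin{equation*}
y=Kx+u,\qquad x=Zy,\qquad Z=\diag\{z_1,\dots,z_n\},
\end{equation*}
with the output $d+v^\top x$. Its solution is $x=S_K(Z)u$, where
\begin{equation*}
\textstyle S_K(Z)=Z(I-KZ)^{-1}=\sum_{m=1}^nZ(KZ)^{m-1}.
\end{equation*}
Robust performance of this interconnection is described by
\begin{equation}\label{M}
M=\begin{bmatrix}K&u\\v^\top&d\end{bmatrix},\qquad\det(I-M\diag\{Z,z\})=1-z\bigl(d+v^\top S_K(Z)u\bigr).
\end{equation}
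Namely, $\mu(M)<1$ if and only if $|d+v^\top S_K(Z)u|<1$ for all $Z\in\cD$. The bound $\bar\mu(M)$ is governed by the \textit{words} $v^\top D_mKD_{m-1}\cdots KD_1u$ with $m$ independent letters $D_l\in\cD$. Let $a_m(K;u,v)$ be the largest modulus of such a word. It is a seminorm in $u$, nondecreasing in each $|u_j|$.

\begin{lem}[From words to scalings]\label{lem:scale}
If $a,\lambda>0$ and $a_m(K;u,v)\le a\lambda^{m-1}$ for all $m\ge1$, then there is $P$ such that
\begin{equation*}
\|PKP^{-1}\|\le4\lambda,\qquad|Pu|\le\sqrt{3a},\qquad|P^{-1}v|\le\sqrt{3a}.
\end{equation*}
\end{lem}
{\bf Proof.} Minimize $\sum_jp_j|u_j|^2$ over $p_j\ge0$ subject to
\begin{equation*}
\diag\{p\}-(4\lambda)^{-2}K^*\diag\{p\}K\ge\bar vv^\top.
\end{equation*}
A diagonal similarity makes $\|K\|$ arbitrarily small, so this semidefinite program is strictly feasible and has no duality gap. Its dual maximizes $|v^\top X|^2$ over the matrices $X$ for which, in the notation of \eqref{Groth},
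\begin{equation*}
\sigma_j^2\le|u_j|^2+(4\lambda)^{-2}(\sigma_j')^2,\qquad j=1,\dots,n.
\end{equation*}
Define the seminorm $[x]=\max_m\lambda^{1-m}a_m(K;x,v)$, which is finite because $a_m=0$ for $m>n$. By \eqref{Groth}, $a_m(K;\sigma',v)\le2a_{m+1}(K;\sigma,v)$, so $[\sigma']\le2\lambda[\sigma]$. Thus $[\sigma]\le a+[\sigma]/2$ and
\begin{equation*}
\textstyle|v^\top X|\le\sum_j|v_j|\sigma_j\le[\sigma]\le2a.
\end{equation*}
Therefore, some feasible $p$ with positive entries has cost at most $9a^2$. For $P=\diag\{\sqrt p\}$, we have $\|PKP^{-1}\|\le4\lambda$, $|P^{-1}v|\le1$, and $|Pu|\le3a$. It remains to divide $P$ by $\sqrt{3a}$. \hfill$\qed$

The next section estimates $a_m$ in terms of the response $v^\top S_K(Z)u$.

\section{Upper bound on the gap via scale separation}\label{sec:upper}
\subsection{Replacing a subnetwork by independent gains}
Let $\cB(K)$ be the convex hull of $\{S_K(Z):Z\in\cD\}$. It is compact. We single out the matrices that the network can imitate together with a whole family of independent gains:
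\begin{equation*}
\cA(K)=\{LR:\ LDR\in\cB(K)\text{ for all }D\in\cD\},
\end{equation*}
where the inner dimension of $L$ and $R$ is arbitrary. This set is invariant under multiplication by unimodular scalars. Put
\begin{equation}\label{Phi}
\Phi(K;u,v)=\sup_{S\in\cA(K)}|v^\top Su|\le\max_{Z\in\cD}|v^\top S_K(Z)u|.
\end{equation}

\begin{lem}[Linearization]\label{lem:lin}
We have $\cD\subset12\cA(K)$ and
\begin{equation}\label{hom}
|v^\top Z(KZ)^{m-1}u|\le6\cdot2^m\,\Phi(K;u,v),\qquad Z\in\cD,\ m\ge1.
\end{equation}
\end{lem}
{\bf Proof.} Let $Z\in\frac12\cD$ and $D\in\cD$. The derivative of $S=S_K$ at $Z$ in the direction $D$ is $LDR$ with $L=(I-ZK)^{-1}$ and $R=(I-KZ)^{-1}$. Averaging $S(Z+e^{i\theta}D/2)$ over the circle with the density $1+\cos\theta$, we find
\begin{equation*}
S(Z)+\tfrac14LDR\in\cB(K).
\end{equation*}
The Poisson kernel $\pi(\theta)$ of the point $1/2$ does not exceed $3$. Averaging $S(2e^{i\theta}Z)$ with the density $(3-\pi(\theta))/2$ and using $S(0)=0$, we find $-\frac12S(Z)\in\cB(K)$. The convex combination of these two matrices with the weights $1/3$ and $2/3$ is $LDR/12$. Since $D$ is arbitrary, $LDR\in12\cA(K)$. For $Z=0$, this is the first claim. Integrating the derivative from $0$ to $Z$ gives $|v^\top S(Z)u|\le6\Phi$ on $\frac12\cD$, and Cauchy's estimate gives \eqref{hom}. \hfill$\qed$

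Let $\cP$ be a partition of the indices into intervals, some of which may be empty. For $I\in\cP$, let $K_I$ be the principal submatrix of $K$. Let $K_\cP$ be the block-diagonal matrix with the blocks $K_I$, and let $F=K-K_\cP$. We call $K$ \textit{flat} for $\cP$ if $K_\cP=0$. Define
\begin{equation*}
W_p(K,\cP;u,v)=\sup|v^\top S_pFS_{p-1}\cdots FS_1u|,
\end{equation*}
where the $S_l$ are block diagonal with blocks in $\cA(K_I)$. If $K$ is flat, then $\cD\subset\cA(K_I)$ and, therefore, $a_p\le W_p$. The following lemma is a converse.

\begin{lem}[Substitution]\label{lem:subst}
For any $S_1,\dots,S_p$ as above, there are $\tilde u$, $\tilde v$, and a strictly lower triangular $\tilde K$, flat for a partition with as many intervals as $\cP$, such that
\begin{equation*}
|v^\top S_pF\cdots FS_1u|\le p^pa_p(\tilde K;\tilde u,\tilde v),\qquad\Phi(\tilde K;\tilde u,\tilde v)\le\Phi(K;u,v).
\end{equation*}
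\end{lem}
{\bf Proof.} If $\Sigma$ is block diagonal with blocks in $\cB(K_I)$, then
\begin{equation}\label{affine}
\Sigma(I-F\Sigma)^{-1}\in\cB(K).
\end{equation}
Indeed, for $\Sigma=S_{K_\cP}(Z)$ this matrix equals $S_K(Z)$. Since $F$ is strictly block triangular, the matrix is affine in each block of $\Sigma$ separately, so the inclusion extends to the convex hulls.

Factor $S_l=L_lR_l$ block by block as in the definition of $\cA(K_I)$. Put $L=\frac1p[L_1,\dots,L_p]$ and $R=\operatorname{col}\{R_1,\dots,R_p\}$, and order the inner indices by the intervals from which they originate. For $D\in\cD$, the matrix $\Sigma=LDR$ has blocks in $\cB(K_I)$. Let
\begin{equation*}
\tilde K=RFL,\qquad\tilde u=Ru,\qquad\tilde v=L^\top v.
\end{equation*}
Then $\tilde K$ is strictly lower triangular and flat, and $LS_{\tilde K}(D)R=\Sigma(I-F\Sigma)^{-1}$. By \eqref{affine}, $L\cB(\tilde K)R\subset\cB(K)$. Hence $L\cA(\tilde K)R\subset\cA(K)$, which gives the second inequality. The first one holds because $S_l=pLD_lR$ with a coordinate projection $D_l$. \hfill$\qed$

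Taking $p=1$ and using $\cD\subset12\cA(\tilde K)$, we obtain
\begin{equation}\label{sum}
\textstyle\sum_{I\in\cP}\Phi(K_I;u_I,v_I)=W_1(K,\cP;u,v)\le12\,\Phi(K;u,v).
\end{equation}

\subsection{Scale separation}
Let $\omega_p(J)$ be the least constant such that $W_p\le\omega_p(J)\Phi$ for all $K$, $u$, $v$ of any size and all partitions into at most $2^J$ intervals. It is nondecreasing in $J$, vanishes for $p>2^J$, and satisfies $\omega_1(J)\le12$.

These constants are finite. For a flat $K$, a word of length $p$ is a sum of at most $2^{Jp}$ terms, one for each chain of intervals $I_1<\dots<I_p$. Each term equals $v^\top Z(KZ)^{p-1}u$, where $Z=D_l$ on $I_l$ and $Z=0$ elsewhere. Thus finiteness follows from \eqref{hom} and Lemma~\ref{lem:subst}. Define
\begin{equation*}
\textstyle\Lambda(J)=\max_{p\ge2}\omega_p(J)^{1/(p-1)},\qquad h_J(x)=\sum_{p\ge1}\omega_p(J)x^p.
\end{equation*}
Summing a geometric series gives
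\begin{equation}\label{h13}
h_J(x)\le13x\quad\text{if }x\ge0\text{ and }\Lambda(J)x\le\tfrac12.
\end{equation}

\begin{lem}[Composition of scales]\label{lem:comp}
For $x\ge0$, $h_{J_1+J_2}(x)\le h_{J_2}(h_{J_1}(x))$.
\end{lem}
{\bf Proof.} Let $\cP$ have $2^{J_1+J_2}$ intervals, and form $\cQ$ by merging groups of $2^{J_1}$ consecutive ones. Split $F$ into the short-range part $F_1=K_\cQ-K_\cP$ and the long-range part $F_2=K-K_\cQ$. Then $v^\top S_mF\cdots FS_1u$ is the sum, over all compositions $m=m_1+\dots+m_p$, of the terms
\begin{equation*}
v^\top T_pF_2T_{p-1}\cdots F_2T_1u,
\end{equation*}
where $T_i$ is the product of $m_i$ consecutive $S_l$ separated by $F_1$. With the other factors fixed, such a term has the form $\hat v^\top T_i\hat u$. Since $T_i$ is block diagonal for $\cQ$,
\begin{equation*}
\textstyle|\hat v^\top T_i\hat u|\le\omega_{m_i}(J_1)\sum_{Q\in\cQ}\Phi(K_Q;\hat u_Q,\hat v_Q)=\omega_{m_i}(J_1)\sup_S|\hat v^\top S\hat u|,
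\end{equation*}
where $S$ has blocks in $\cA(K_Q)$. Replacing the $T_i$ one at a time, we bound the term by $W_p(K,\cQ;u,v)\prod_i\omega_{m_i}(J_1)$. Hence the claimed inequality holds coefficient by coefficient. \hfill$\qed$

Lemma~\ref{lem:comp} reduces long words to short ones. The next proposition shows that short words cannot sustain growth faster than $\sqrt J$.

\begin{prop}[Short words]\label{prop:short}
Let $\alpha>1/2$. Suppose that $J_\nu\to\infty$, $\Lambda_\nu:=\Lambda(J_\nu)\to\infty$, and
\begin{equation}\label{record}
\Lambda(J)\le\Lambda_\nu(J/J_\nu)^\alpha,\qquad0\le J\le J_\nu.
\end{equation}
Then $\omega_p(J_\nu)=o(\Lambda_\nu^{p-1})$ for every fixed $p\ge2$.
\end{prop}
Its proof, based on Lemma~\ref{lem:mart}, is in Appendix~\ref{app}.

\subsection{The gap for feedforward interconnections}
\begin{thm}[Feedforward interconnections]\label{th:ff}
For every $\varepsilon>0$, we have $\Lambda(J)=O(J^{1/2+\varepsilon})$. Consequently, there is $C_\varepsilon$ such that every matrix \eqref{M} with a strictly lower triangular $K\in\C^{n\times n}$ satisfies
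\begin{equation*}
\bar\mu(M)\le C_\varepsilon(\log2n)^{1/2+\varepsilon}\mu(M).
\end{equation*}
\end{thm}
{\bf Proof.} Let $\alpha=1/2+\varepsilon$ and suppose that $\Lambda(J)/J^\alpha$ is unbounded. Its successive maxima give a sequence satisfying the hypotheses of Proposition~\ref{prop:short}. Fix $\theta\in(0,1)$ and $\eta\in(1,2)$ such that
\begin{equation*}
26\,\theta^\alpha\le\tfrac12,\qquad q:=\eta(1-\theta/2)^\alpha<1.
\end{equation*}
Put $J''=\lfloor\theta J_\nu\rfloor$, $J'=J_\nu-J''$, and $x=\eta/\Lambda_\nu$. For $p\ge2$ and large $\nu$, \eqref{record} gives $\omega_p(J')x^{p-1}\le q^{p-1}$. Each of these terms tends to zero by Proposition~\ref{prop:short}. By dominated convergence, $y:=h_{J'}(x)\le13x$ for large $\nu$. Then $\Lambda(J'')y\le26\theta^\alpha\le1/2$, so Lemma~\ref{lem:comp} and \eqref{h13} imply $h_{J_\nu}(x)\le169x$. In particular,
\begin{equation*}
\omega_m(J_\nu)\le169(\Lambda_\nu/\eta)^{m-1},\qquad m\ge1.
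\end{equation*}
Thus $\omega_m(J_\nu)^{1/(m-1)}\le\Lambda_\nu/\sqrt\eta$ for $m\ge m_0$, where $m_0$ does not depend on $\nu$. For $2\le m<m_0$ and large $\nu$, the same bound follows from Proposition~\ref{prop:short}. This contradicts the definition of $\Lambda_\nu$ and proves the first claim.

By homogeneity, it remains to bound $\bar\mu(M)$ when $\mu(M)<1$. In this case, $|d|<1$ and $\Phi(K;u,v)\le2$ by \eqref{M} and \eqref{Phi}. The matrix $K$ is flat for the partition into singletons. Hence $a_m\le24\lambda^{m-1}$ with $\lambda=1+\Lambda(\lceil\log n\rceil)$. Scaling $M$ by $\diag\{P,1\}$ with $P$ from Lemma~\ref{lem:scale}, we obtain $\bar\mu(M)\le4\lambda+\sqrt{72}$. \hfill$\qed$

\section{Memoryless time-varying uncertainty via scale separation}\label{sec:tv}
Consider the system
\begin{equation}\label{sys}
x_{t+1}=(A+rBD_tC)x_t,\qquad D_t\in\cD,
\end{equation}
with complex matrices $A$, $B$, $C$ and $\rho(A)<1$. It includes the Lur'e systems with nonlinearities satisfying $|f_j(t,y_j)|\le r|y_j|$. Let $r_{\rm tv}$ be the supremum of $r$ for which the transition matrices of \eqref{sys} are bounded uniformly in time and in $(D_t)$. Let $r_{\rm q}$ be the supremum of $r$ for which some positive-definite Hermitian form is nonincreasing along all solutions. The scaled small-gain test certifies the radius
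\begin{equation*}
r_{\rm sg}=\bigl(\inf_P\|PGP^{-1}\|_{H_\infty}\bigr)^{-1},\qquad G(z)=C(zI-A)^{-1}B.
\end{equation*}
By the bounded real lemma, $r_{\rm sg}\le r_{\rm q}\le r_{\rm tv}$.

Gains acting at the same instant do not feed one another. Therefore, the system unrolled over a time window is flat for the partition by time instants, and the estimates of Section~\ref{sec:upper} involve only the length of the window.

\begin{thm}[Time-varying gains]\label{th:tv}
For every $\varepsilon>0$, there is $C_\varepsilon$ with the following property. If all transition matrices of \eqref{sys} have norm at most $\kappa\ge1$, and $\kappa\|A^N\|\le1/2$, then
\begin{equation*}
r\le C_\varepsilon(\log2N)^{1/2+\varepsilon}\,r_{\rm sg}.
\end{equation*}
In particular, $r_{\rm tv}\le C_\varepsilon(\log2N)^{1/2+\varepsilon}r_{\rm sg}$ whenever $A^N=0$.
\end{thm}
{\bf Proof.} Absorb $r$ into $B$, so that $r=1$. Following \cite{RS}, let $|x|_*=\sup|\Pi x|$ over all transition matrices $\Pi$, including the identity. In the induced norm, $\|\Pi\|_*\le1$ and $\|A^N\|_*\le1/2$. For a window $0\le s,t<\ell$, define the block matrices
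\begin{equation*}
K_\ell=(CA^{t-s-1}B)_{t>s},\qquad C_\ell=\operatorname{col}\{CA^t\},\qquad B_\ell=[A^{\ell-1}B,\dots,B].
\end{equation*}
The transition matrix over this window is $A^\ell+B_\ell S_{K_\ell}(Z)C_\ell$ with $Z=\diag\{D_t\}$. Hence $\|B_\ell S_{K_\ell}(Z)C_\ell\|_*\le2$ for $Z\in\cD$. Put
\begin{equation*}
b_{\ell,0}=\|A^\ell\|_*,\qquad b_{\ell,m}=\max_{Z_l\in\cD}\|B_\ell Z_mK_\ell\cdots K_\ell Z_1C_\ell\|_*,\qquad g_\ell(x)=\textstyle\sum_{m\ge0}b_{\ell,m}x^m.
\end{equation*}
Let $J=\lceil\log N\rceil$ and $x=(2\Lambda(J)+104)^{-1}$. Applying \eqref{Phi} to every pair consisting of a unit vector and a unit functional for $|\cdot|_*$, we find $b_{\ell,m}\le2\omega_m(J)$ for $\ell\le N$ and $m\ge1$. Then \eqref{h13} gives $g_\ell(x)\le5/4$ for $\ell\le N$ and $g_N(x)\le3/4$.

If a window is cut in two, a word splits according to the number of letters acting before the cut. Therefore, $g_{\ell+\ell'}\le g_\ell g_{\ell'}$, and
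\begin{equation*}
\textstyle\sum_{\ell\ge0}b_{\ell,m}\le x^{-m}\sum_{\ell\ge0}\frac54\left(\frac34\right)^{\lfloor\ell/N\rfloor}=5Nx^{-m}.
\end{equation*}
Let $K=(CA^{t-s-1}B)_{t>s}$ with $s,t\in\mathbb Z$. The last bound shows that the absolute row sums of $KZ_mK\cdots Z_1K$, where $Z_l\in\cD$, do not exceed $cx^{-m}$ with $c$ independent of $m$.

Take any $0<\gamma<1/r_{\rm sg}$ and consider the compact set of vectors with the entries
\begin{equation*}
|(G(z)\xi)_j|^2-\gamma^2|\xi_j|^2,\qquad|z|=|\xi|=1.
\end{equation*}
Its convex hull meets the nonnegative orthant. Otherwise, a separating functional, which can be taken with positive coefficients, would give $P$ with $\|PGP^{-1}\|_{H_\infty}\le\gamma$. Hence there are finitely many unimodular $z_k$ and vectors $\xi^k$, not all zero, such that
\begin{equation*}
\textstyle\sum_k|(G(z_k)\xi^k)_j|^2\ge\gamma^2\sigma_j^2,\qquad\sigma_j^2:=\sum_k|\xi_j^k|^2,\qquad\text{for all }j.
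\end{equation*}
Let $X$ have the columns $(z_k^t\xi^k)_{t\in\mathbb Z}$. Its row $(t,j)$ has norm $\sigma_j$, and the same row of $KX$ has norm at least $\gamma\sigma_j$. We apply \eqref{Groth} $m+1$ times, starting from a coordinate vector $\psi$ at which $\sigma_j>0$. This gives
\begin{equation*}
(\gamma/2)^{m+1}\sigma_j\le cx^{-m}\max_i\sigma_i.
\end{equation*}
Letting $m\to\infty$, we obtain $\gamma\le2/x=4\Lambda(J)+208$. The claim follows from Theorem~\ref{th:ff}. \hfill$\qed$

\section{Examples attaining the exponent $1/2$}\label{sec:ex}
\subsection{A network trapped in a Siegel disc}
Let $\beta=e^{i\pi(\sqrt5-1)}$. Start from a single gain, $\tau_0=z$. Given two copies $\tau'$ and $\tau''$ of $\tau_J$ with independent gains, define
\begin{equation}\label{rec}
\tau_{J+1}=\tfrac\beta2\bigl[(1+\tau'')(1+\tau')-1\bigr].
\end{equation}
This is a series-parallel network with $n=2^J$ gains. We have $\tau_J=v^\top S_K(Z)u$, where $(K,u,v)=(0,1,1)$ for $J=0$, and each step replaces $(K,u,v)$ by
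\begin{equation}\label{real}
\begin{bmatrix}K&0\\uv^\top&K\end{bmatrix},\qquad\begin{bmatrix}u\\u\end{bmatrix},\qquad\frac\beta2\begin{bmatrix}v\\v\end{bmatrix}.
\end{equation}

The function $h(w)=\ln\bigl(1+\frac\beta2(e^{2w}-1)\bigr)$ is analytic near zero, with $h(0)=0$ and $h'(0)=\beta$. Since $(\sqrt5-1)/2$ is Diophantine, Siegel's theorem \cite{Siegel} provides a conformal map $\phi$ near zero with $\phi(0)=0$ and $h(\phi(z))=\phi(\beta z)$. Let $\Omega$ be the image under $\phi$ of a small disc centered at zero. Then $h(\Omega)=\Omega$. If the disc is small enough, $\Omega$ is convex and $|e^w-1|\le1/2$ on $\Omega$.

If $1+\tau'=e^{w'}$ and $1+\tau''=e^{w''}$ with $w',w''\in\Omega$, then \eqref{rec} gives
\begin{equation*}
1+\tau_{J+1}=e^{h((w'+w'')/2)}\in e^\Omega.
\end{equation*}
By induction, there is $\delta\in(0,1)$, independent of $J$, such that
\begin{equation}\label{trap}
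|v^\top S_K(Z)u|\le\tfrac12\quad\text{for all }Z\in\delta\cD.
\end{equation}

\subsection{Diagonal scaling loses a factor of $\sqrt{\log n}$}
\begin{thm}[Lower bound for feedforward interconnections]\label{th:lowff}
For $J\ge1$, the network \eqref{real} satisfies
\begin{equation}\label{big}
a_m(K;u,v)\ge(\sqrt J/128)^{m+1}\quad\text{for some }m\ge1.
\end{equation}
The matrix \eqref{M} with $d=0$ satisfies $\mu(M)\le1/\delta$ and $\bar\mu(M)\ge\sqrt{\log n}/128$.
\end{thm}
{\bf Proof.} Use the inner product $\langle x,y\rangle=2^{-J}y^*x$. Then $u=\one$ is a unit vector and $v^\top x=\beta^J\langle x,\one\rangle$. Let $\Pi_s$ average over the dyadic intervals of length $2^s$. Let $E_s$ multiply by $-1$ and $1$ on the first and second halves of each dyadic interval of length $2^{s+1}$. From \eqref{real},
\begin{equation*}
\textstyle K+K^\top=\sum_{s<J}\beta^s(2\Pi_{s+1}-\Pi_s),\qquad K-K^\top=V-V^\top,\qquad V=\sum_{s<J}\beta^sE_s\Pi_{s+1}.
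\end{equation*}
The projections $\Pi_s$ are nested, so the eigenvalues of $\sum\beta^s\Pi_s$ and $\sum\beta^s\Pi_{s+1}$ are partial geometric sums. Thus $\|K+K^\top\|\le6/|1-\beta|\le4$. The summands of $V$ have orthogonal ranges, and $V^\top\one=0$. Therefore, $H=(K-K^\top)/2$ satisfies
\begin{equation*}
\|K-H\|\le2,\qquad\|H\|\le\sqrt J,\qquad\langle H\one,H\one\rangle=J/4.
\end{equation*}
Let $p=\lfloor\frac1{12}\log J\rfloor$ and $m=2p+1$. Put $x_0=\one$ and $x_{l+1}=\overline{Hx_l}$. Each conjugation is multiplication by a suitable $D_l\in\cD$. Since $\bar H=-H^*$, Jensen's inequality gives
\begin{equation*}
|\langle x_{2p},\one\rangle|=\langle(H^*H)^p\one,\one\rangle\ge(J/4)^p.
\end{equation*}
Keep the $D_l$ and replace the $2p$ factors $H$ by $K$. For $p=0$, nothing changes. For $p\ge1$, we have $\|K\|\le2\sqrt J$, and the error is at most
\begin{equation*}
4p(2\sqrt J)^{2p-1}\le\tfrac12(J/4)^p,
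\end{equation*}
because $4p\,16^p\le64^p\le\sqrt J$. Hence $a_m\ge\frac12(J/4)^p=\frac2J(\sqrt J/2)^{m+1}$. As $J<64^{m+1}$, this proves \eqref{big}.

A word of length $m$ is the last diagonal entry of a product of $m+1$ factors $M$ separated by diagonal contractions. Thus $a_m\le\bar\mu(M)^{m+1}$. The bound on $\mu(M)$ follows from \eqref{M} and \eqref{trap}. \hfill$\qed$

\subsection{Quadratic Lyapunov functions lose the same factor}
We now evaluate the network one gain per time step. Let $M$ be as in Theorem~\ref{th:lowff}, $N=2^J+1$, and $e_j$ be the coordinate vectors of $\C^N$. Consider the state $(x^1,\dots,x^N)$ with $x^j\in\C^N$ and
\begin{equation}\label{pipe}
\begin{aligned}
x^{j+1}_{t+1}&=(I+z_{j,t}Me_je_j^\top)x^j_t,\qquad j=1,\dots,N-1,\\
x^1_{t+1}&=z_{N,t}Me_Ne_N^\top x^N_t.
\end{aligned}
\end{equation}
For $|z_{j,t}|\le r$, this is a system \eqref{sys} with $N$ gains and $A^N=0$.

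\begin{thm}[Lower bound for time-varying gains]\label{th:lowtv}
The system \eqref{pipe} satisfies $r_{\rm tv}\ge\delta$ and $r_{\rm sg}\le r_{\rm q}\le256/\sqrt J$.
\end{thm}
{\bf Proof.} The content of every block reaches the first block within $N$ steps, as a multiple of $Me_N=\operatorname{col}\{u,0\}$. Each further round of $N$ steps multiplies it by $z_Nv^\top S_K(Z)u$, where $Z$ and $z_N$ collect the gains met during that round. By \eqref{trap}, the system is uniformly exponentially stable for $r=\delta$.

Suppose that a positive-definite form is nonincreasing for some $r$. In coordinates in which this form is $|x|^2$, maximization over the gains gives
\begin{equation*}
\textstyle\operatorname{Re}y^*Ax+r\sum_j|b_j^*y|\,|c_jx|\le\frac12(|x|^2+|y|^2)\quad\text{for all }x,y,
\end{equation*}
where $b_j$ are the columns of $B$ and $c_j$ are the rows of $C$. As in \cite{BNR}, substitute $x=Xg$ and $y=Yg$, where $g$ is a standard complex Gaussian vector, and take expectations. For centered complex Gaussian $\xi$ and $\eta$ of unit variance, Jensen's inequality gives $\mathbb E|\xi\eta|\ge e^{2\mathbb E\ln|\xi|}=e^{-0.577\ldots}>1/2$. Hence
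\begin{equation*}
\textstyle\operatorname{Re}\operatorname{tr}Y^*AX+\frac r2\sum_j|b_j^*Y|\,|c_jX|\le\frac12\operatorname{tr}(X^*X+Y^*Y).
\end{equation*}
It follows that $X\mapsto AX+\frac r2\sum_jb_jc_jX\Delta_j$ is a contraction in the Frobenius norm for any matrices with $\|\Delta_j\|\le1$.

Let $D_1,\dots,D_m$ attain $a_m$ in \eqref{big}, and let $f_0,\dots,f_m$ be the coordinate vectors of $\C^{m+1}$. Take
\begin{equation*}
\textstyle\Delta_j=\sum_{l=1}^m(D_l)_{jj}f_{l-1}f_l^\top\quad(j<N),\qquad\Delta_N=f_mf_0^\top.
\end{equation*}
In the original coordinates, let $X$ have the first block $Me_Nf_0^\top$ and all other blocks zero. After $N$ iterations, $X$ is multiplied by $(r/2)^{m+1}v^\top D_mK\cdots KD_1u$. Therefore, $(r/2)^{m+1}a_m\le1$, and \eqref{big} gives $r\le256/\sqrt J$. \hfill$\qed$

\begin{rem}[Worst-case growth]
Padding $K$, $u$, and $v$ with zeros changes neither $\mu$ nor $\bar\mu$, and $A^N=0$ persists as $N$ increases. Thus the supremum of $\bar\mu/\mu$ over the matrices \eqref{M} is $(\log n)^{1/2+o(1)}$. The suprema of $r_{\rm tv}/r_{\rm sg}$ and $r_{\rm tv}/r_{\rm q}$ over the systems with $A^N=0$ and finite radii are $(\log N)^{1/2+o(1)}$.
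\end{rem}

\section{Conclusion}
We have shown that neither diagonal scaling nor quadratic stability approximates the stability radius for memoryless time-varying complex gains within a universal factor. The loss is nevertheless small: it grows as the logarithm of the memory length to the power $1/2+o(1)$, whatever the plant order and the number of gains. The same exponent governs the gap between $\mu$ and its upper bound for feedforward interconnections. Two questions remain. Our upper bound uses a compactness argument, so it gives no explicit $C_\varepsilon$ and does not cover $\varepsilon=0$. It applies to both real and complex plants, whereas the examples have complex coefficients, and we do not know whether the gap is bounded for real plants with complex gains.

\appendix
\section{Proof of Proposition~\ref{prop:short}}\label{app}
Suppose that the claim fails for some $p\ge2$. By Lemma~\ref{lem:subst}, along a subsequence there are triples $(K,u,v)$, flat for partitions $\cP_0$ into $2^{J_\nu}$ intervals, with
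\begin{equation}\label{contra}
\Phi(K;u,v)\le1,\qquad a_p(K;u,v)\ge c\Lambda_\nu^{p-1},\qquad c>0.
\end{equation}
We omit their dependence on $\nu$. We will pass to a limit in which all words of length at least two vanish.

\textit{Step 1: estimates before the limit.} Form $\cP_s$ by merging groups of $2^s$ consecutive intervals of $\cP_0$, and write $K_s=K_{\cP_s}$. Then $K_0=0$ and $K_{J_\nu}=K$. Let $s\le t\le J_\nu$ and $D,Z\in\cD$. On each $I\in\cP_s$, a diagonal letter belongs to $12\cA(K_I)$. Applying the definition of $\Lambda(t-s)$ on each interval of $\cP_t$ and summing by \eqref{sum}, we get
\begin{equation}\label{E1}
a_m(K_t-K_s;u,v)\le144\bigl(12\Lambda(t-s)\bigr)^{m-1},\qquad m\ge2.
\end{equation}
For any $u'$, \eqref{hom} and \eqref{sum} give
\begin{equation*}
\textstyle|v^\top ZK_sZu'|\le24\sum_{I\in\cP_s}\Phi(K_I;u'_I,v_I)\le288\,W_1(K,\cP_t;u',v).
\end{equation*}
For $u'=u$, the last factor is at most $12$. For $u'=(K-K_t)Du$, it is at most $12W_2(K,\cP_t;u,v)\le12\Lambda_\nu$. Thus
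\begin{equation}\label{E2}
|v^\top ZK_sZu|\le3456,\qquad|v^\top ZK_sZ(K-K_t)Du|\le3456\,\Lambda_\nu.
\end{equation}
By $a_1\le12$, \eqref{E1}, and Lemma~\ref{lem:scale}, a diagonal similarity achieves $\|K\|\le48\Lambda_\nu$ and $|u|,|v|\le21$. It does not change the value of any word. Note that $\|K_s\|\le\|K\|$.

\textit{Step 2: the limit.} Take an ultraproduct of the Euclidean spaces along a free ultrafilter. An ultraproduct of $L^2$ spaces is isometric, as a Banach lattice, to an $L^2$ space \cite{Heinrich}. Denote the limits of $u$, $v$, and $K_{\lfloor\sigma J_\nu\rfloor}/\Lambda_\nu$ by $u$, $v$, and $\sK_\sigma$, where $\sigma\in[0,1]$, and put $\sK=\sK_1$. These operators are bounded, $\sK_0=0$, and $f^\top g$ becomes $\int fg$.

On any finite set $f_1,\dots,f_k\in L^2$, the limits of matrices from $\cD$ act exactly as the multiplications by measurable $d$ with $|d|\le1$. To see this, put $e=\sum|f_i|$. A limit $\mathsf D$ satisfies $|\mathsf Df|\le|f|$, so it commutes with multiplication by indicators. Hence $\mathsf Df_i=(\mathsf De/e)f_i$. Conversely, given $d$, represent $e$ and $de$ by sequences $e^\nu\ge0$ and $g^\nu$ with $|g^\nu_j|\le e^\nu_j$, and take $\diag\{g^\nu_j/e^\nu_j\}$, where $0/0=0$.

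We therefore define words and $a_m$ in the limit using measurable letters. From \eqref{record}, \eqref{E1}, \eqref{hom}, and \eqref{E2}, for all bounded $z$, $d$ and all $\sigma\le\tau$,
\begin{align}
&a_m(\sK_\tau-\sK_\sigma;u,v)\le144\bigl(12(\tau-\sigma)^\alpha\bigr)^{m-1},\qquad m\ge2,\label{L1}\\
&\textstyle\int vz(\sK z)^{m-1}u=0,\qquad m\ge2,\label{L2}\\
&\textstyle\int vz\,\sK_\sigma(zu')=0\quad\text{for }u'=u\text{ and }u'=(\sK-\sK_\tau)(du).\label{L3}
\end{align}
By \eqref{contra}, $a_p(\sK;u,v)>0$. Polarizing \eqref{L3} in $z$ gives the pointwise identity
\begin{equation}\label{point}
v\,\sK_\sigma(zu')=-u'\,\sK_\sigma^\top(zv)\quad\text{a.e.}
\end{equation}

\textit{Step 3: antisymmetric operators.} On the set $\Gamma=\{uv\ne0\}$, let $w$ be the finite measure with the density $|uv|$, and let $\chi=|uv|/(uv)$. Let $\mathcal X\subset L^2(w)$ be the $L^2$ space on $\Gamma$ with the density $|u|^2+|v|^2$. Functions on $\Gamma$ are extended by zero. For $f\in\mathcal X$, define on $\Gamma$
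\begin{equation}\label{T}
T_\sigma f=\frac{\sK_\sigma(\chi fu)}u=-\frac{\sK_\sigma^\top(\chi fv)}v.
\end{equation}
The two expressions agree by \eqref{point} for bounded $f$, and by density for all $f\in\mathcal X$. Together, they show that $T_\sigma$ is bounded on $\mathcal X$ and
\begin{equation}\label{anti}
\textstyle\int gT_\sigma f\,dw=\int\chi gv\,\sK_\sigma(\chi fu)=-\int fT_\sigma g\,dw,\qquad f,g\in\mathcal X.
\end{equation}

Let $\tau\ge\sigma$ and $h=(T_1-T_\tau)f$ with a bounded $f$. The function $u'=(\sK-\sK_\tau)(\chi fu)$ equals $hu$ on $\Gamma$. Taking $z=\chi g$ in \eqref{point}, we obtain
\begin{equation*}
T_\sigma(hg)=hT_\sigma g\quad\text{for all bounded }g.
\end{equation*}
Multiplication by $h$ is a normal operator $\mathsf N$ on $\mathcal X$, and bounded functions form its core. Thus $T_\sigma\mathsf N\subset\mathsf NT_\sigma$. By Fuglede's theorem \cite{Fuglede}, a bounded operator with this property commutes with the spectral projections of $\mathsf N$.

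Let $\cG_\sigma$ be generated by the null sets and all such $h$ with $\tau\ge\sigma$. These $\sigma$-algebras decrease with $\sigma$. The sets whose indicators commute with $T_\sigma$ form a $\sigma$-algebra, so $T_\sigma$ commutes with all bounded $\cG_\sigma$-measurable multipliers. Consequently, for $\sigma<\tau$, the operator
\begin{equation*}
R=T_\tau-T_\sigma=(T_1-T_\sigma)-(T_1-T_\tau)
\end{equation*}
maps bounded functions to $\cG_\sigma$-measurable ones and commutes with bounded $\cG_\tau$-measurable multipliers.

\textit{Step 4: words of length two vanish.} We first bound $R$ on $L^2(w)$. Take $f_0\ne0$ with $|f_0|\le1$, and put $f_{k+1}=\overline{Rf_k}\in\mathcal X$ and $n_k=\int|f_k|^2dw$. By \eqref{anti},
\begin{equation*}
\textstyle n_k=\int f_kRf_{k-1}\,dw=-\int f_{k-1}\overline{f_{k+1}}\,dw\le\sqrt{n_{k-1}n_{k+1}},
\end{equation*}
so $n_k\ge n_0(n_1/n_0)^k$. By \eqref{T}, $f_ku$ is obtained from $u$ by $k$ applications of $\sK_\tau-\sK_\sigma$, alternating with multipliers bounded by one. In the same way, $f_kv$ is obtained from $v$ using the transposed operator. Therefore,
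\begin{equation*}
\textstyle n_k=\int|f_ku|\,|f_kv|\le a_{2k+1}(\sK_\tau-\sK_\sigma;u,v).
\end{equation*}
Using \eqref{L1} and letting $k\to\infty$, we obtain $\|Rf_0\|_{L^2(w)}\le12(\tau-\sigma)^\alpha\|f_0\|_{L^2(w)}$.

Lemma~\ref{lem:mart} now applies to $R_i=T_{(i+1)/k}-T_{i/k}$ and the $\sigma$-algebras $\cG_{i/k}$. It gives
\begin{equation*}
\|T_1f\|_{L^2(w)}\le24k^{1/2-\alpha}\|f\|_{L^2(w)}\quad\text{for bounded }f\text{ and every }k.
\end{equation*}
Since $\alpha>1/2$, we conclude that $T_1=0$. By \eqref{point}, $v\sK(zu)$ vanishes outside $\Gamma$. Hence the antisymmetric form $\int z'v\,\sK(zu)$ depends only on the restrictions of $z$ and $z'$ to $\Gamma$. By \eqref{anti}, it is zero. That is, $a_2(\sK;u,v)=0$.

\textit{Step 5: longer words vanish.} Write $a_k=a_k(\sK;u,v)$, and let $m\ge2$ be the least index with $a_m>0$. It exists because $a_p>0$, and $m\ge3$ by Step~4. Take a nonzero word with the letters $d_1,\dots,d_m$. For each $l$, it equals $\int\psi_ld_ly_l$, where $y_l$ is obtained from $u$ using $l-1$ factors $\sK$, and $\psi_l$ from $v$ using $m-l$ factors $\sK^\top$. For $l=2,\dots,m-1$ in turn, record the current $y_l$ and $\psi_l$, and set $d_l=0$ wherever $y_l\psi_l=0$. This preserves the value of the word.

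Suppose that a bounded multiple of one of these $d_l$ occupies position $k$ in a nonzero word of length $m$, and write that word as $\int\psi_k'gd_ly_k'$. Then neither $y_k'\psi_l$ nor $y_l\psi_k'$ is zero. Hence $a_{m+k-l}>0$ and $a_{m-k+l}>0$. Since $|k-l|\le m-2$, the minimality of $m$ forces $k=l$.

Now substitute $z=d+\zeta_2gd_2+\zeta_3d_3+\dots+\zeta_{m-1}d_{m-1}$ into \eqref{L2}, with bounded $d$ and $g$. By the previous paragraph, only one word contributes to the coefficient of $\zeta_2\cdots\zeta_{m-1}$: the one with $d$ at both ends and every $d_l$ in position $l$. As $g$ is arbitrary,
\begin{equation*}
d_2\,\sK(du)\,\psi(d)=0\quad\text{a.e.},\qquad\psi(d):=(\sK d_{m-1}\cdots d_3\sK)^\top(dv),
\end{equation*}
where $\psi(d)=\sK^\top(dv)$ if $m=3$. Take $d=d_1+td_m$ with $t=0,1,2$. At almost every point, $d_2\sK(du)$ and $\psi(d)$ are affine in $t$ and their product has three zeros, so one of them vanishes identically. Therefore, $d_2\,\sK(d_1u)\,\psi(d_m)=0$ a.e. The integral of this function is the chosen nonzero word, a contradiction. \hfill$\qed$

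\begin{thebibliography}{99}
\bibitem{BNR} A.~Ben-Tal, A.~Nemirovski, and C.~Roos. Extended matrix cube theorems with applications to $\mu$-theory in control. \textit{Math. Oper. Res.}, 28, 2003.
\bibitem{DS} A.~Defant and S.~Schl\"uters. Non-symmetric polarization. arXiv:1603.04279, 2016.
\bibitem{Doyle82} J.~Doyle. Analysis of feedback systems with structured uncertainties. \textit{IEE Proc. D}, 129:242--250, 1982.
\bibitem{Fuglede} B.~Fuglede. A commutativity theorem for normal operators. \textit{Proc. Natl. Acad. Sci. USA}, 36:35--40, 1950.
\bibitem{Heinrich} S.~Heinrich. Ultraproducts in Banach space theory. \textit{J. Reine Angew. Math.}, 313:72--104, 1980.
\bibitem{HP} D.~Hinrichsen and A.~J. Pritchard. \textit{Mathematical Systems Theory I}. Springer, 2005.
\bibitem{JJ} W.~B. Johnson and L.~Jones. Every $L_p$ operator is an $L_2$ operator. \textit{Proc. Amer. Math. Soc.}, 72, 1978.
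\bibitem{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. \textit{Studia Math.}, 34, 1970.
\bibitem{Marceca} F.~Marceca. Some remarks on non-symmetric polarization. arXiv:1806.03230, 2018.
\bibitem{Meg93} A.~Megretski. On the gap between structured singular values and their upper bounds. In \textit{Proc. 32nd IEEE Conf. Decision and Control}, 1993.
\bibitem{Meg99} A.~Megretski. How conservative is the circle criterion? In \textit{Open Problems in Mathematical Systems and Control Theory}. Springer, 1999.
\bibitem{MT93} A.~Megretski and S.~Treil. Power distribution inequalities in optimization and robustness of uncertain systems. \textit{J. Math. Systems Estim. Control}, 3, 1993.
\bibitem{PD93} A.~Packard and J.~Doyle. The complex structured singular value. \textit{Automatica}, 29:71--109, 1993.
\bibitem{Pisier} G.~Pisier. Grothendieck's theorem, past and present. \textit{Bull. Amer. Math. Soc.}, 49:237--323, 2012.
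\bibitem{RS} G.-C. Rota and G.~Strang. A note on the joint spectral radius. \textit{Indag. Math.}, 22:379--381, 1960.
\bibitem{Rotea} M.~A. Rotea, M.~Corless, D.~Da, and I.~R. Petersen. Systems with structured uncertainty: relations between quadratic and robust stability. \textit{IEEE Trans. Automat. Control}, 38, 1993.
\bibitem{Rump} S.~M. Rump. Conservatism of the circle criterion: solution of a problem posed by A.~Megretski. \textit{IEEE Trans. Automat. Control}, 46, 2001.
\bibitem{Shamma} J.~S. Shamma. Robust stability with time-varying structured uncertainty. \textit{IEEE Trans. Automat. Control}, 39, 1994.
\bibitem{Siegel} C.~L. Siegel. Iteration of analytic functions. \textit{Ann. of Math.}, 43:607--612, 1942.
\bibitem{Treil} S.~Treil. The gap between complex structured singular value $\mu$ and its upper bound is infinite. Preprint, \texttt{www.math.brown.edu/streil/papers/mu/mu-abs.html}.
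\bibitem{Troeng} O.~Troeng. Five-full-block structured singular values of real matrices equal their upper bounds. arXiv:2007.05222, 2020.
\end{thebibliography}

\end{document}
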